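\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bW}{\overline{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A first-moment proof of coexistence for competing branching random walks on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A red and a blue branching random walk spread independently over $\Z^d$, and each vertex keeps the color that reaches it first. Ghosh and Jahnel showed that both colors occupy infinitely many vertices if, in some direction, the two fronts have the same speed and the same logarithmic correction. We give a short proof of their theorem under the same assumptions. It uses first moments and classical facts about ordinary random walks, and it quotes no result on branching processes. The proof also shows that both colors appear between distances $x$ and $\Lambda x$, for a constant $\Lambda$ and all large $x$, and that the logarithmic corrections may differ by any factor smaller than three.

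\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60J80; Secondary: 60K35}
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{branching random walk} (BRW), every particle is replaced after one unit of time by a random cloud of children around its position. The front of a one-dimensional BRW is well understood. It has a \emph{linear speed}~\cite{Ham74,Kin75,Big76}, it typically lags behind the linear term by a \emph{logarithmic correction}~\cite{AR09,HS09,Aid13}, and at \emph{exceptional times} the lag drops to one third of its typical size~\cite{HS09,AS14,Hu15}.

Deijfen and Vilkas~\cite{DV23} let two BRWs compete for the vertices of $\Z^d$ and asked when there is \emph{coexistence}, meaning that each of them is the first to reach infinitely many vertices. For independent BRWs they treated cases in which the speeds differ. Ghosh and Jahnel~\cite{GJ25} proved coexistence when the speeds and the logarithmic corrections agree in some direction. Their proof determines the first time at which a front overshoots its typical position by a given amount. It relies on a tail estimate of Madaule~\cite{Mad17}, on an intermediate inequality from the work of Hu and Shi~\cite{HS09}, and on a lower-deviation bound derived from a local limit theorem for Galton--Watson processes~\cite{AN72}. They also gave examples without coexistence, which we do not revisit.

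This note does two things.
\begin{enumerate}
\item It proves the coexistence theorem of~\cite{GJ25} in full, without the overshoot analysis and without any of these three inputs.
\item It obtains from the same argument a sharper localization of the two colors, under a weaker hypothesis.
\end{enumerate}

We keep the basic idea of~\cite{GJ25}: at a time when red is unusually advanced, blue is unlikely to be so too, by independence. A union bound controls blue. The real task is to show that red has such a time at every scale. Estimates of this kind are usually proved by a truncated second moment under a spinal change of measure, see~\cite[Lemma~6.3]{AS14} and~\cite{Hu15}. We use instead a one-generation inequality, which telescopes over the tree and leaves a single error term. That term is a first moment, and the moment assumption of~\cite{GJ25} is just what makes it small.

Several ingredients have earlier sources. The union bound and the two-level barrier come from A\"id\'ekon and Shi~\cite{AS10}. Boutaud and Maillard~\cite{BM19} replaced second moments by truncated first moments and the Green function of a killed walk in their proof of the Seneta--Heyde norming, and our error estimate is in that spirit. The telescoped inequality has the form of Janson's inequality~\cite{Jan90}, and comparing a branching recursion with its linearization is a classical device, see~\cite{DL83}. Amplifying a probability by independent subtrees is also standard, see~\cite{McD95}.

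Section~\ref{sec:set} describes the model and states the results. Section~\ref{sec:proof} gives the proofs.

\section{Setting and main results}\label{sec:set}

We work in the setting of~\cite{GJ25}. A red and a blue BRW on $\Z^d$ evolve independently in discrete time, starting from one particle at the origin and one particle at $\bb\in\Z^d$, respectively. The displacements of the children of a red particle form a point process $\Phi$, and those of a blue particle form a point process $\Psi$. For a unit vector $\be\in\R^d$, let $\Phi_{\be}$ and $\Psi_{\be}$ be their images under $\ba\mapsto\langle\ba,\be\rangle$.

For a point process $\Xi=\sum_j\boldsymbol{\delta}_{\xi_j}$ on $\R$, put $\kappa(s):=\log\E[\sum_j\e^{s\xi_j}]$. We fix $\be$ and suppose that both $\Xi=\Phi_{\be}$ and $\Xi=\Psi_{\be}$ have the following properties, where $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$.
\begin{itemize}[leftmargin=1.5cm]
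\item[\bf(A1)] $\P(\Xi(\R)\ge1)=1$ and $\P(\Xi(\R)\ge2)>0$, and there is no $a\in\R$ such that almost surely all points of $\Xi$ equal $a$.
\item[\bf(A2)] For some $\theta,\eta>0$, the function $\kappa$ is finite on $(-\eta,\theta+\eta)$, and $v:=\kappa'(\theta)$ satisfies $v>0$ and $\kappa(\theta)=\theta v$.
\item[\bf(A3)] $\E[W\log_+^2W]<\infty$ and $\E[\bW\log_+\bW]<\infty$, where
\[
W:=\sum_j\e^{\theta(\xi_j-v)}\qquad\text{and}\qquad \bW:=\sum_j(v-\xi_j)_+\,\e^{\theta(\xi_j-v)}.
\]
\end{itemize}
The indices $r$ and $b$ distinguish red from blue quantities, as in $\theta_r$ and $v_b$.

\subsection{Coexistence}

Let $R$ and $B$ be the sets of vertices reached first by red and by blue, with ties resolved in any way. The following is the coexistence theorem of Ghosh and Jahnel~\cite[Theorem~2.2]{GJ25}.

\begin{theorem}[Coexistence]\label{thm:main}
Suppose that $\theta_r=\theta_b$ and $\kappa_r(\theta_r)=\kappa_b(\theta_b)$. Then, for every $\bb\in\Z^d$, both $R$ and $B$ are almost surely infinite. Moreover, if $0<c_1<c_2$, then almost surely both $R$ and $B$ meet $\{\ba\in\Z^d\colon\e^{c_1z}\le\langle\ba,\be\rangle\le\e^{c_2z}\}$ for all large $z$.
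\end{theorem}

Our argument gives the following stronger statement at no extra cost.

\begin{theorem}[Slabs of bounded ratio]\label{thm:slab}
Suppose that $v_r=v_b$ and $\theta_b<3\theta_r$. There is a constant $\Lambda$ such that, for any two starting vertices, almost surely $R$ meets $\{\ba\in\Z^d\colon x\le\langle\ba,\be\rangle\le\Lambda x\}$ for all large $x$.
\end{theorem}

\begin{remark}
Equal speeds therefore imply coexistence whenever $1/3<\theta_b/\theta_r<3$. The same constant appears from the other side in~\cite[Proposition~2.8 and Theorem~2.9]{GJ25}, whose examples with finite $R$ have equal speeds and $\theta_b>3\theta_r$.
\end{remark}

The proof rests on two statements about a single BRW on $\R$ that starts at $0$ and satisfies {\bf(A1)--(A3)}. We write $|u|$ for the generation of a particle $u$ and $S_u$ for its position, and we set
\[
M_t:=\max_{|u|=t}S_u,\qquad V(u):=\theta\,(v|u|-S_u),\qquad I:=\inf_uV(u).
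\]
Thus $V(u)$ measures how far $u$ lags behind the line of speed $v$. By {\bf(A2)}, each generation is finite and $\sum_{|u|=t}\e^{-V(u)}$ is a nonnegative martingale. This martingale is almost surely bounded, so $I>-\infty$ almost surely.

\begin{prop}[Fixed times]\label{prop:fixed}
Let $0<\alpha<3/(2\theta)$. There is $\varepsilon>0$ such that, for each $a>0$ and all large $t$,
\[
\P\Big(I\ge-a,\ \max_{k\le t}M_k\ge vt-\alpha\log t\Big)\le t^{-\varepsilon}.
\]
\end{prop}

\begin{prop}[Exceptional times]\label{prop:exc}
Let $\alpha>1/(2\theta)$. There is a constant $L$ such that almost surely, for all large $j$, some $t\in[2^j,L2^j]$ satisfies $M_t\ge vt-\alpha\log t$.
\end{prop}

\section{Proofs}\label{sec:proof}

\subsection{Proofs for coexistence}

We first deduce the theorems from the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
Project both BRWs on $\be$, and measure each of $M^{(r)}$ and $M^{(b)}$ from its own starting point. Write $v$ for the common speed, choose $1/(2\theta_r)<\alpha<\alpha'<3/(2\theta_b)$, and let
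\[
T_j:=\inf\{t\ge2^j\colon M^{(r)}_t\ge vt-\alpha\log t\}.
\]
By Proposition~\ref{prop:exc}, almost surely $T_j\le L2^j$ for all large $j$. Since $T_j$ is independent of the blue BRW, we may condition on it and apply Proposition~\ref{prop:fixed}. For each $a>0$ and all large $j$, this gives
\[
\P\Big(T_j<\infty,\ I^{(b)}\ge-a,\ \max_{k\le T_j}M^{(b)}_k\ge vT_j-\alpha'\log T_j\Big)\le2^{-\varepsilon j}.
\]
Apply the Borel--Cantelli lemma for every integer $a\ge1$ and recall that $I^{(b)}>-\infty$. We find that almost surely
\begin{equation}\label{eq:lead}
M^{(r)}_{T_j}-\max_{k\le T_j}M^{(b)}_k\ge(\alpha'-\alpha)\log T_j\qquad\text{for all large }j.
\end{equation}
This lead eventually exceeds the distance between the starting vertices. From then on, a right-most red particle at time $T_j$ sits on a vertex that blue has not visited up to and including that time. This vertex belongs to $R$.

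It remains to locate the vertex. We have $vT_j-\alpha\log T_j\le M^{(r)}_{T_j}\le vT_j-I^{(r)}/\theta_r$, so for large $j$ its projection lies in $[v2^{j-1},Lv2^{j+1}]$. Given a large $x$, pick $j$ with $x\le v2^{j-1}<2x$. The interval is then contained in $[x,8Lx]$, so $\Lambda=8L$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $v=\kappa(\theta)/\theta$, the speeds agree, and Theorem~\ref{thm:slab} applies to each of the two colors. Hence $R$ and $B$ are infinite. For the second claim, take $x=\e^{c_1z}$ and note that $\Lambda\e^{c_1z}\le\e^{c_2z}$ for large $z$.
\end{proof}

\begin{remark}
Fix a particle $u$ of a one-dimensional BRW. Apply~\eqref{eq:lead} with the subtree of $u$ as red and, in turn, the subtree of each of the finitely many other particles of its generation as blue. The times $T_j$ depend only on the subtree of $u$, so descendants of $u$ are right-most infinitely often. This recovers~\cite[Theorem~2.6]{GJ25}, the analogue of a theorem of Lalley and Sellke~\cite{LS87}.
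\end{remark}

\subsection{Proofs of the supporting results}

Let $(Z_k)$ be the random walk whose step law is given by $\E[f(Z_1)]=\E[\sum_{|u|=1}\e^{-V(u)}f(V(u))]$. By {\bf(A1)} and {\bf(A2)}, its steps are centered and non-degenerate and have all moments. Write $u_i$ for the ancestor of $u$ in generation $i$. Induction on $k$ gives the \emph{many-to-one formula}
\begin{equation}\label{eq:mto}
\E\Big[\sum_{|u|=k}f\big(V(u_0),\dots,V(u_k)\big)\Big]=\E\big[\e^{Z_k}f(Z_0,\dots,Z_k)\big],\qquad f\ge0.
\end{equation}
The walk starts at $0$ under $\P$ and at $x$ under $\P_x$. Let $\tau:=\inf\{k\ge0\colon Z_k<0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line. For all $k\ge1$ and $x\ge0$,
\begin{equation}\label{eq:rw}
\P(\tau>k)\ge\frac{c}{\sqrt k},\qquad \P_x(\tau>k)\le\frac{C(1+x)}{\sqrt k},\qquad \sup_{y\in\R}\P\big(Z_k\in[y,y+1]\big)\le\frac{C}{\sqrt k}.
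\end{equation}
The first two bounds hold for every centered walk with positive finite variance, hence also for $-Z$; see~\cite{Koz76} or~\cite[(A.2) and (A.3)]{AS10}. The third follows from the Berry--Esseen theorem. We also need a standard bound on the Green function, compare~\cite[Lemma~B.2]{Aid13}.

\begin{lem}\label{lem:green}
For all $x,j\ge0$, we have $G_x(j):=\sum_{k\ge0}\P_x(\tau>k,\,Z_k\in[j,j+1])\le C(1+\min\{x,j\})$.
\end{lem}

\begin{proof}
Cut the path $(Z_0,\dots,Z_k)$ where it first attains its minimum. The first piece ends at a strict descending ladder point in $[0,\min\{x,j+1\}]$, where the starting point counts as a ladder point. The second piece never goes below its own starting point and must end in a prescribed unit interval. By time reversal, $\sum_{\ell\ge0}\P(Z_0,\dots,Z_\ell\ge0,\,Z_\ell\in\cdot\,)$ is the renewal measure of the weak ascending ladder heights~\cite[Section~XII.2]{Fel71}. A renewal measure gives uniformly bounded mass to unit intervals. So the first piece contributes a factor of at most $C(1+\min\{x,j\})$ and the second a factor of at most $C$.
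\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
We follow~\cite[Section~2 and Lemma~A.1]{AS10}, and we allow $C$ to depend on $a$ and $\alpha$. Put $y:=\theta\alpha\log t$. On the event in question, some particle $u$ of a generation $k\le t$ has $V(u)\le y-\theta v(t-k)$, and $V(u_i)\ge-a$ for all $i\le k$. For large $t$ this forces $k\ge t/2$. By~\eqref{eq:mto}, the probability is therefore at most
\[
\sum_{t/2\le k\le t}\e^{y-\theta v(t-k)}\,\P\Big(\min_{i\le k}Z_i\ge-a,\ Z_k\le y\Big).
\]
With $m:=\lfloor k/3\rfloor$, the last event imposes three conditions. The first $m$ steps satisfy $Z_i\ge-a$ for $i\le m$. The last $m$ steps satisfy $Z_{k-i}-Z_k\ge-a-y$ for $i\le m$. Given these $2m$ steps, the sum of the remaining ones lies in a prescribed interval of length $a+y$. By independence and~\eqref{eq:rw}, the event has probability at most $C(1+y)^2k^{-3/2}$. The sum is thus at most $Ct^{\theta\alpha-3/2}\log^2t$, and $\theta\alpha<3/2$.
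\end{proof}

Proposition~\ref{prop:exc} follows by independent trials from the next lemma, which we prove last.

\begin{lem}\label{lem:key}
There are $K\in\mathbb{N}$ and $p>0$ such that, for all large $n$,
\[
\P\big(\exists u\colon\ 2n<|u|\le Kn,\ V(u)<\tfrac12\log n\big)\ge p.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Let $\zeta_0$ be the root and let $\zeta_{i+1}$ be the first child of $\zeta_i$, which exists by {\bf(A1)}. Put $n=2^j$. Say that trial $i$ succeeds if $\zeta_i$ has a second child $\zeta_i'$ and the event of Lemma~\ref{lem:key} occurs for the BRW rooted at $\zeta_i'$, with generations and positions measured from $\zeta_i'$. Different trials use the offspring of disjoint sets of particles. They are therefore independent, and for large $j$ each succeeds with probability at least $p':=p\,\P(\Xi(\R)\ge2)>0$. Since $\sum_j(1-p')^{\sqrt j}<\infty$, almost surely for all large $j$ some trial $i<\sqrt j$ succeeds.

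The sums $\sum_w|V(w)-V(\zeta_i)|$ over the children $w$ of $\zeta_i$ are i.i.d.\ in $i$, and they are integrable by {\bf(A2)}. The strong law of large numbers gives $V(\zeta_i')=O(i+1)$ almost surely. So for all large $j$ there is a particle $u$ with $n\le|u|\le(K+1)n$ and $V(u)\le\frac12\log n+O(\sqrt j)$. As $\sqrt j=o(\log n)$ and $\theta\alpha>1/2$, eventually $V(u)\le\theta\alpha\log|u|$. This is the claim with $t=|u|$ and $L=K+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Step 1: The first moment.} Define a barrier by $\beta_k:=0$ for $k<n$ and $\beta_k:=\frac12\log n$ for $k\ge n$. Let $\sigma:=\inf\{k\colon Z_k<\beta_k\}$, so that $\sigma\le\tau$. Increasing events of independent steps are positively correlated (Harris' inequality~\cite{Har60}). Hence, for large $n$,
\[
\P(\sigma>2n)\ge\P(\tau>2n)\;\P\Big(\min_{n\le k\le2n}Z_k\ge\tfrac12\log n\Big)\ge\frac{c}{\sqrt n},
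\]
because by Donsker's theorem the second factor tends to the probability that Brownian motion is positive on $[1,2]$. On the other hand, $\P(\sigma>Kn)\le\P(\tau>Kn)\le C/\sqrt{Kn}$. We can thus fix an integer $K\ge3$ and $c_0>0$ such that $\P(2n<\sigma\le Kn)\ge c_0/\sqrt n$ for all large $n$.

Call a particle $u$ \emph{active} if $|u|<Kn$ and $V(u_i)\ge\beta_i$ for all $i\le|u|$. A child of an active particle is \emph{terminal} if it is not itself active. A terminal particle $u$ is a \emph{target} if $|u|>2n$ and $V(u)<\frac12\log n$. It suffices to bound from below the probability that a target exists.

Give each target $u$ the weight $\delta\sqrt n\,\e^{-V(u)}$, where $\delta\in(0,1]$ will be chosen at the end. By~\eqref{eq:mto}, the expected total weight is
\begin{equation}\label{eq:mu}
\mu=\delta\sqrt n\;\P(2n<\sigma\le Kn)\ge c_0\delta.
\end{equation}

\emph{Step 2: A telescoping inequality.} Let $\calF_k$ be generated by the first $k$ generations. For an active or terminal particle $u$, consider the targets in the subtree of $u$, including $u$ itself. Given $\calF_{|u|}$, let $\mu_u$ be their expected total weight and let $\e^{-\lambda_u}$ be the probability that there are none, with $\lambda_u\in[0,\infty]$. Write $\sum_{w\leftarrow u}$ for a sum over the children $w$ of $u$, and put $g(s):=\min\{s,s^2\}$. We claim that
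\begin{equation}\label{eq:janson}
\P(\text{there is no target})\le\e^{-\mu+\Delta},\qquad\text{where}\qquad\Delta:=\E\Big[\sum_{u\text{ active}}g\Big(\sum_{w\leftarrow u}\mu_w\Big)\Big].
\end{equation}

Set $q_u:=\min\{\lambda_u,\mu_u\}$. If $u$ is terminal, then $q_u=\mu_u$, since $\lambda_u=\infty$ for a target and $\mu_u=0$ otherwise. If $u$ is active, write $\E_u:=\E[\,\cdot\mid\calF_{|u|}]$. The branching property gives
\begin{align*}
\mu_u&=\E_u\Big[\sum_{w\leftarrow u}\mu_w\Big]\ge\E_u\Big[\sum_{w\leftarrow u}q_w\Big],\\
\lambda_u&\ge1-\e^{-\lambda_u}=\E_u\Big[1-\exp\Big(-\sum_{w\leftarrow u}\lambda_w\Big)\Big]\ge\E_u\Big[1-\exp\Big(-\sum_{w\leftarrow u}q_w\Big)\Big].
\end{align*}
Since $1-\e^{-s}\ge s-g(s)$ for $s\ge0$, and since $g$ is nonnegative and increasing, the two lines together yield
\[
q_u\ge\E_u\Big[\sum_{w\leftarrow u}q_w-g\Big(\sum_{w\leftarrow u}\mu_w\Big)\Big].
\]
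Sum this over all active $u$ and take expectations. Everything is finite, because $q_u\le\mu_u$, $g(s)\le s$, and each of the finitely many generations has $\E[\sum_u\mu_u]\le\mu$. Every active particle other than the root $\varnothing$ appears once on each side and cancels. What remains is
\[
\lambda_\varnothing\ge q_\varnothing\ge\E\Big[\sum_{w\text{ terminal}}\mu_w\Big]-\Delta=\mu-\Delta,
\]
which is~\eqref{eq:janson}.

\medskip
\emph{Step 3: $\Delta=o(\delta)$ uniformly in $n$.} In this step, $C$ does not depend on $n$, $\delta$ or $j$. By~\eqref{eq:mto}, $\mu_w$ equals $\delta\sqrt n\,\e^{-V(w)}$ times a probability. If $|w|\le n$, a line of descent from $w$ to a target keeps $V\ge0$ for at least $n$ further steps, so this probability is at most $\P_{V(w)}(\tau>n)$. By~\eqref{eq:rw},
\[
\mu_w\le C\delta\,(1+V(w)_+)\,\e^{-V(w)}\quad\text{if }|w|\le n,\qquad\qquad\mu_w\le\delta\sqrt n\,\e^{-V(w)}\quad\text{in any case}.
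\]
Say that an active particle $u$ has \emph{height} $j\in\{0,1,\dots\}$ if $V(u)-\beta_{|u|}\in[j,j+1)$. Let $(W_u,\bW_u)$ be the copy of $(W,\bW)$ formed from the offspring of $u$, which is independent of $\calF_{|u|}$. Summing over the children of an active particle $u$ of height $j$, we get
\[
\sum_{w\leftarrow u}\mu_w\le
\begin{cases}
C\delta\,\e^{-j}\big((1+j)W_u+\bW_u\big)&\text{if }|u|<n,\\[2pt]
\delta\,\e^{-j}\,W_u&\text{if }|u|\ge n.
\end{cases}
\]
Next we count these particles, using~\eqref{eq:mto}, Lemma~\ref{lem:green} and, in the second line, the Markov property at time $n$ and~\eqref{eq:rw}:
\begin{align*}
\E\big[\#\{u\text{ active of height }j,\ |u|<n\}\big]&\le\e^{j+1}G_0(j)\le C\e^j,\\
\E\big[\#\{u\text{ active of height }j,\ |u|\ge n\}\big]&\le\sqrt n\,\e^{j+1}\,\P(\sigma>n)\,\sup_{x\ge0}G_x(j)\le C(1+j)\e^j.
\end{align*}
The function $g$ satisfies $Ag(s)\le g(As)\le A^2g(s)$ for $A\ge1$, and $g(s+s')\le4g(s)+4g(s')$. The last two displays therefore give
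\[
\Delta\le C\sum_{j\ge0}\e^j\,\E\Big[g\big(\delta(1+j)\e^{-j}W\big)+g\big(\delta\e^{-j}\bW\big)\Big]=C\delta\,\E[F_\delta],
\]
where
\[
F_\delta:=\sum_{j\ge0}(1+j)W\min\{1,\delta(1+j)\e^{-j}W\}+\sum_{j\ge0}\bW\min\{1,\delta\e^{-j}\bW\}
\]
does not depend on $n$. Use $(1+j)\e^{-j}\le2\e^{-j/2}$, and split the first sum at $j=2\log_+W$ and the second at $j=\log_+\bW$. This shows that
\[
F_\delta\le F_1\le CW(1+\log_+W)^2+C\bW(1+\log_+\bW),
\]
which is integrable by {\bf(A3)}. Each term of $F_\delta$ tends to $0$ as $\delta\downarrow0$, so $\E[F_\delta]\to0$ by dominated convergence.

We can now fix $\delta$, independently of $n$, such that $\Delta\le c_0\delta/2$. By~\eqref{eq:mu} and~\eqref{eq:janson}, a target exists with probability at least $p:=1-\e^{-c_0\delta/2}$ for all large $n$.
\end{proof}

\end{document}
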